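\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\La}{\Lambda}

\title{Minimal Generators of the Ideals of Higher Rank Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic $0$, we determine the minimal generators of the ideal of tensors in a Schur module that depend on at most $r$ variables. For skew-symmetric tensors of any order we obtain a closed formula, which contains the Pl\"ucker relations and the Pfaffians as special cases. This also answers a question of Landsberg and Ottaviani.
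\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an $n$-dimensional vector space over an algebraically closed field $K$ of characteristic $0$, and let $\lambda$ be a partition with $c$ rows. We study the variety $X_r$ of tensors in the Schur module $S_\lambda E^*$ that lie in $S_\lambda F$ for some $r$-dimensional subspace $F\subset E^*$. It is known as a higher rank variety or a subspace variety. For $2$-forms its ideal is generated by Pfaffians, and for $d$-forms with $r=d$ it is generated by the Pl\"ucker relations. By Kempf's theorem \cite{K}, $X_r$ is always normal and Cohen--Macaulay. In 1996, Porras \cite{P} began a systematic study of these varieties and proved that for symmetric tensors the ideal is generated by the minors of size $r+1$ of the first catalecticant. Weyman developed the subject in \cite[Chapter 7]{W}, where the geometric method gives the generators for skew-symmetric tensors in special cases such as $r=n-1$. In 2007, Landsberg and Weyman found generators in the analogous problem for tensors without symmetry \cite{LW1}. They also used the skew-symmetric varieties to study tangential varieties of Grassmannians \cite{LW2}. Later, Landsberg and Ottaviani \cite[Section 10]{LO} pointed out that generators for skew-symmetric tensors were known in very few cases, and asked when the minors of the skew-flattenings generate the ideal. For results in positive characteristic, see \cite{L}.

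We find the minimal generators for all $\lambda$, $r$ and $n$. For $c\le r<n$, their degrees $k$ satisfy
\[
(r+1)/c\le k\le r-c+2,
\]
and all of these degrees occur if $\lambda$ has at least two columns. For general $\lambda$, each multiplicity space of generators is identified with an explicit space of highest weight vectors. For $d$-forms we evaluate these spaces and obtain a formula without cancellation in terms of plethysms of lower exterior powers. We also write down equations which extend the Pl\"ucker relations to every $r$. The answer to the question of Landsberg and Ottaviani is that the minors generate the ideal only in the trivial cases where $X_r$ is the origin or the whole space.

The proof has three steps. We describe the generators by a prolongation, in the sense of \cite{SiS}. We then exchange rows and columns of partitions by transpose duality. After that, the prolongation becomes an inequality on a single coordinate of a weight. Section~\ref{sec:prelim} fixes the notation and recalls the duality, and Section~\ref{sec:main} contains the main theorem, examples and proofs.

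\section{Preliminaries and Notation}\label{sec:prelim}

\subsection{Higher Rank Varieties}

For a partition $\mu$, we write $|\mu|$ for its size, $l(\mu)$ for its number of rows and $\mu'$ for its conjugate. The Schur functor $S_\mu$ is indexed so that $S_{(d)}=S^d$ and $S_{(1^d)}=\La^d$. The partition $(\alpha,1^j)$ is obtained by appending $j$ rows of length one to $\alpha$. If $M$ is a polynomial functor or a polynomial representation, then $M_{\le r}$ and $M_{>r}$ denote the sums of its isotypic components $S_\mu$ with $l(\mu)\le r$ and with $l(\mu)>r$.

Fix a nonzero partition $\lambda$ and put $c=l(\lambda)$. We assume throughout that
\[
c\le r<n,
\]
since otherwise $X_r$ is the origin or the whole space. Put $W=S_\lambda E$. The coordinate ring of $S_\lambda E^*$ is $A=\Sym W=\bigoplus_k A_k$. Let $J=\bigoplus_k J_k$ be the radical ideal of $X_r$. Its structure as a representation is well known, see \cite[Section 7.1]{W}.

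\begin{lem}\label{lem:ideal}
We have $J=A_{>r}$.
\end{lem}

\begin{proof}
The variety $X_r$ is the union of the $GL(E)$-translates of one linear space $S_\lambda F$. So a subrepresentation of $A$ lies in $J$ exactly when it is killed by the restriction $\Sym(S_\lambda E)\to\Sym(S_\lambda F^*)$. On a summand $S_\mu E$, restriction is the surjection $S_\mu E\to S_\mu F^*$. This is zero exactly when $l(\mu)>r$.
\end{proof}

We identify $A_k$ with the symmetric tensors in $W^{\otimes k}$. For $k\geq 1$, define
\begin{equation}\label{eq:G}
G_k=(A_k)_{>r}\cap\Bigl(W\otimes (W^{\otimes (k-1)})_{\le r}\Bigr).
\end{equation}
Thus $G_k$ consists of the equations of $X_r$ of degree $k$ whose first partial derivatives all lie in $A_{\le r}$. Formula \eqref{eq:G} defines $G_k$ as a polynomial functor of $E$, and we use the same symbol for the functor and its value. We do the same for $A_k$ and $J_k$.

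When $\lambda=(1^d)$, the points of $S_\lambda E^*$ are $d$-forms $\omega\in\La^dE^*$. For $v\in\La^aE$ we write $\iota_v\omega\in\La^{d-a}E^*$ for the contraction. The linear maps $v\mapsto\iota_v\omega$ with $1\le a\le d-1$ are the \emph{skew-flattenings} of $\omega$.

\subsection{Transpose Duality and Highest Weight Vectors}\label{sec:dual}

By Schur--Weyl duality, homogeneous polynomial functors of degree $N$ correspond to representations of the symmetric group on $N$ letters. Twisting by the sign character gives the following standard duality, see \cite[Section 7.4]{SS}.

\begin{thm}\label{thm:dual}
There is an exact self-equivalence $M\mapsto M^\dagger$ of the category of polynomial functors with $S_\mu^\dagger= S_{\mu'}$. It comes with natural isomorphisms $(M\otimes N)^\dagger\cong M^\dagger\otimes N^\dagger$ compatible with associativity. If $M$ and $N$ are homogeneous, then the transpose of the flip $M\otimes N\to N\otimes M$ is $(-1)^{\deg M\deg N}$ times the flip.
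\end{thm}

For an integer $e$, let $\sP^k_e$ denote $S^k$ if $e$ is even and $\La^k$ if $e$ is odd. We regard it as a subfunctor of the $k$-th tensor power. Theorem~\ref{thm:dual} gives
\begin{equation}\label{eq:pleth}
(\sP^k_e\circ S_\lambda)^\dagger=\sP^k_{e+|\lambda|}\circ S_{\lambda'}.
\end{equation}
We write $M^{\le r}$ and $M^{>r}$ for the sums of the isotypic components $S_\nu$ of $M$ with $\nu_1\le r$ and with $\nu_1>r$. Then $(M_{\le r})^\dagger=(M^\dagger)^{\le r}$ and $(M_{>r})^\dagger=(M^\dagger)^{>r}$.

When working in degree $k$, we evaluate transposed functors on a vector space $Z$ with basis $z_1,\dots,z_q$, where $q\ge k|\lambda|$. Let $B\subset GL(Z)$ be the stabilizer of the flag $\langle z_1\rangle\subset\langle z_1,z_2\rangle\subset\cdots$. For a $B$-module $N$, let $H_\nu(N)$ be the space of vectors of weight $\nu$ fixed by the unipotent radical of $B$. Its nonzero elements are called highest weight vectors. If $M$ is homogeneous of degree $|\mu|\le q$, then
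\begin{equation}\label{eq:mult}
\Hom(S_\mu,M)\cong\Hom(S_{\mu'},M^\dagger)\cong H_{\mu'}(M^\dagger(Z)).
\end{equation}

The \emph{level} of a weight vector is the first coordinate of its weight, that is, its degree in $z_1$. For a polynomial representation $N$ of $GL(Z)$, let $N(m)$ be the span of the weight vectors of level at least $m$. Raising operators do not decrease the level, so $N(m)$ is a $B$-submodule. We set
\[
L=S_{\lambda'}Z.
\]
The highest weight vector of $L$ has level $c$, and all levels in $L$ lie between $0$ and $c$.

Finally, we use the Cartan products $S_\beta Z\otimes S_\gamma Z\to S_{\beta+\gamma}Z$. They are $GL(Z)$-equivariant, and they make $\bigoplus_\beta S_\beta Z$ into the ring generated by the flag minors of a generic matrix \cite[Chapters 8 and 9]{F}. Each tensor power of this ring is a subring of a polynomial ring, so it is a domain.

\section{Proof of the Main Theorem}\label{sec:main}

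Two lemmas underlie the argument. The first shows that the spaces $G_k$ are the ones to compute.

\begin{lem}\label{lem:complement}
For $k\geq 1$ we have $J_k=G_k\oplus A_1J_{k-1}$.
\end{lem}

\begin{proof}
All these spaces are defined over $\mathbb Q$, so we may work over $\mathbb Q$. Embed $W$ in a tensor power of $E$, and use the inner products for which the tensors of basis vectors are orthonormal. The adjoint of $g\in GL(E)$ is its transpose. Hence orthogonal complements of subrepresentations are subrepresentations, and distinct isotypic components are orthogonal.

The symmetrizer $\pi\colon W^{\otimes k}\to A_k$ is an orthogonal projection. By Lemma~\ref{lem:ideal},
\[
A_1J_{k-1}=\pi\Bigl(W\otimes(W^{\otimes(k-1)})_{>r}\Bigr).
\]
So $f\in A_k$ is orthogonal to $A_1J_{k-1}$ if and only if it is orthogonal to $W\otimes(W^{\otimes(k-1)})_{>r}$. This means that $f\in W\otimes(W^{\otimes(k-1)})_{\le r}$. Thus $G_k$ is the orthogonal complement of $A_1J_{k-1}$ in $J_k$.
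\end{proof}

\begin{lem}\label{lem:borel}
Let $M$ be a polynomial representation of $GL(Z)$, and let $x\in L\otimes M$ be a highest weight vector of level $r+m$.
\begin{enumerate}
\item We have $x\in L\otimes M^{\le r}$ if and only if $x\in L(m)\otimes M$.
\item Decompose $L$ into weight spaces $L_\gamma$. Then the component of $x$ in $L_{\lambda'}\otimes M$ is nonzero.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $N\subset M$ be the smallest subspace with $x\in L\otimes N$. Since the line through $x$ is $B$-stable, so is $N$. In particular $N$ is spanned by weight vectors. Levels add in a tensor product, so $x\in L(m)\otimes M$ if and only if all weight vectors of $N$ have level at most $r$.

Every weight vector of $S_\beta Z$ has level at most $\beta_1$. So this condition holds if $N\subset M^{\le r}$. If $N\not\subset M^{\le r}$, then $N$ has nonzero image under some equivariant projection $M\to S_\beta Z$ with $\beta_1>r$. The image is $B$-stable, so it contains the highest weight vector of $S_\beta Z$. Therefore $\beta$ is a weight of $N$, and the condition fails.

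(2) The smallest subspace $N'\subset L$ with $x\in N'\otimes M$ is nonzero and $B$-stable. Since $L$ is irreducible, $N'$ contains $L_{\lambda'}$. So $N'$ is not contained in the sum of the other weight spaces.
\end{proof}

Our main result is the following.

\begin{thm}\label{thm:main}
Let $c=l(\lambda)\le r<n$. The ideal $J$ of $X_r\subset S_\lambda E^*$ is minimally generated by $\bigoplus_kG_k$, and the following statements hold.
\begin{enumerate}
\item Let $\mu$ be a partition of $k|\lambda|$ with $r+m$ rows, where $1\le m\le n-r$. The multiplicity space of $S_\mu E$ in $G_k$ is
\[
H_{\mu'}\Bigl(\sP^k_{|\lambda|}\bigl(L(m)\bigr)\Bigr).
\]
No other irreducible representations occur in $G_k$.
\item We have $G_k=0$ unless $(r+1)/c\le k\le r-c+2$. If $\lambda_1\ge2$, then $G_k\neq0$ for every integer $k$ in this range.
\item If $\lambda=(1^d)$, then
\[
G_k\cong\bigoplus_{m=1}^{d}\ \bigoplus_{l(\alpha)=r-m(k-1)}\bigl(S_{(\alpha,1^{mk})}E\bigr)^{\oplus\, g(\alpha,m)},
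\]
where $g(\alpha,m)$ is the multiplicity of $S_\alpha$ in $\La^k\circ\La^{d-m}$ for odd $m$, and in $S^k\circ\La^{d-m}$ for even $m$.
\item If $\lambda=(1^d)$, then $J$ is generated, in general not minimally, by the coefficients of the $(r+1)$-forms
\[
\omega\wedge\iota_{v_2}\omega\wedge\dots\wedge\iota_{v_k}\omega ,
\]
where $v_i\in\La^{d-j_i}E$, $1\le j_i\le d$ and $d+j_2+\dots+j_k=r+1$.
\end{enumerate}
\end{thm}

It has the following consequence for the question in \cite[Section 10]{LO}.

\begin{cor}\label{cor:minors}
Let $\lambda=(1^d)$ with $2\le d\le r<n$. Take any skew-flattening, and any minor of it whose size exceeds the largest rank of that flattening on $X_r$. Then this minor lies in $A_1J$. In particular, all such minors together generate $J$ only when $J=0$.
\end{cor}

\begin{exmp}\label{ex:classical}
Let $\lambda=(1^d)$. For $d=2$, the term $m=1$ in (3) requires $2k=r+1$ and the term $m=2$ requires $2k=r+2$. Either way we get one copy of $\La^{2k}E$ with $k=\lfloor r/2\rfloor+1$. These are the Pfaffians.

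For $r=d$, only $k=2$ is possible. Then $\alpha=(2^{d-m})$, and $m$ must be even. We get $\bigoplus S_{(2^{d-m},1^{2m})}E$, summed over even $m$ with $2\le m\le d$. These are the Pl\"ucker relations, and (4) gives their usual form $\omega\wedge\iota_v\omega=0$.
\end{exmp}

\begin{exmp}
Let $\lambda=(1^3)$. By \cite[I.5, Example 9]{M}, $\La^k\circ\La^2$ is the sum of the $S_\alpha$ with Frobenius symbol $\alpha=(a_1-1,\dots,a_s-1\mid a_1,\dots,a_s)$, where $a_1>\dots>a_s>0$ and $\sum a_i=k$. So $G_k$ contains one copy of $S_{(\alpha,1^k)}E$ for each partition of $k$ into distinct parts with largest part $r-k$. The only other summand is $S_{(k,1^{2k})}E$, which occurs when $r=2k-1$. The first cases are listed below.
\[
\begin{array}{c|l|l}
r&\text{partitions}&\text{degrees}\\ \hline
3,\ 4&(2,1^4)&2\\
5&(2^3,1^3),\ (3,1^6)&3,\ 3\\
6&(3,1^6)&3\\
7&(3,2^2,1^5),\ (4,1^8)&4,\ 4\\
8&(4,1^8),\ (3^2,2^2,1^5)&4,\ 5\\
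9&(4,2^2,1^7),\ (5,1^{10}),\ (3^4,1^6)&5,\ 5,\ 6
\end{array}
\]
For $r=6$ and $n=7$ this agrees with \cite{LW2}.
\end{exmp}

\begin{exmp}
Let $\lambda=(2,1)$ and $r=3$, so that $k$ is $2$ or $3$. Vectors in $\La^k(L(2))$ have level $2k\neq5$, so only $m=1$ contributes. Put $\bar Z=Z/\langle z_1\rangle$. The space $L(1)$ has the basis $(z_1\wedge z_j)z_i$ with $i\geq1$ and $j\geq2$. As a $B$-module it is $Z\otimes\bar Z$ with levels raised by one.

By the Cauchy formula, $\La^k(Z\otimes\bar Z)=\bigoplus_\beta S_\beta Z\otimes S_{\beta'}\bar Z$. The summand $\beta$ gives highest weight vectors of level $k+\beta_1$ in $\La^k(L(1))$, one for each component of $S_{(\beta_2,\beta_3,\dots)}\bar Z\otimes S_{\beta'}\bar Z$. Level $4$ requires $\beta=(2)$ or $\beta=(1^3)$, with resulting weights $(4,1,1)$, $(4,4,1)$ and $(4,3,1,1)$. Hence $G_2=S_{(3,1,1,1)}E$ and $G_3=S_{(3,2,2,2)}E\oplus S_{(4,2,2,1)}E$. For $n=4$ these are $10$ quadrics and $40$ cubics.
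\end{exmp}

We divide the work into three propositions. The first one computes the highest weight vectors of $G_k^\dagger(Z)$.

\begin{prop}\label{prop:hw}
Let $\nu$ be a partition of $k|\lambda|$ with $\nu_1=r+m$ and $m\geq1$. Then
\[
H_\nu\bigl(G_k^\dagger(Z)\bigr)=H_\nu\Bigl(\sP^k_{|\lambda|}\bigl(L(m)\bigr)\Bigr).
\]
If this space is nonzero, then $c+m(k-1)\le r+m\le ck$.
\end{prop}

\begin{proof}
Transpose duality and evaluation on $Z$ are exact, so they preserve intersections of subfunctors. By \eqref{eq:G} and \eqref{eq:pleth},
\[
G_k^\dagger(Z)=\bigl(\sP^k_{|\lambda|}L\bigr)^{>r}\cap\Bigl(L\otimes(L^{\otimes(k-1)})^{\le r}\Bigr).
\]
Let $x\in H_\nu(\sP^k_{|\lambda|}L)$. It belongs to the first space in this intersection because $\nu_1>r$. By Lemma~\ref{lem:borel}(1), it belongs to the second if and only if $x\in L(m)\otimes L^{\otimes(k-1)}$. Since $x$ is symmetric or alternating, this condition on the first factor is equivalent to the same condition on every factor. That is, it is equivalent to $x\in L(m)^{\otimes k}$. This proves the equality.

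Suppose that $x\neq0$ satisfies these conditions. By Lemma~\ref{lem:borel}(2), it has a nonzero component in $L_{\lambda'}\otimes L(m)^{\otimes(k-1)}$. So its level $r+m$ is at least $c+m(k-1)$. All levels in $L^{\otimes k}$ are at most $ck$, which gives the other inequality.
\end{proof}

Next we construct generators in each of the allowed degrees.

\begin{prop}\label{prop:exist}
Suppose that $\lambda_1\ge2$ and $k+c-1\le r+1\le ck$. Then $\sP^k_{|\lambda|}(L(1))$ contains a highest weight vector of level $r+1$.
\end{prop}

\begin{proof}
Call $x\in(S_\beta Z)^{\otimes k}$ \emph{admissible} if it is a highest weight vector and is symmetric or alternating. By the last paragraph of Section~\ref{sec:dual}, the factorwise Cartan product of admissible vectors $x\in(S_\beta Z)^{\otimes k}$ and $y\in(S_\gamma Z)^{\otimes k}$ is nonzero, hence admissible. Levels add under this product, and the characters of the symmetric group multiply. If $x\in (S_\beta Z)(1)^{\otimes k}$, then $xy\in (S_{\beta+\gamma}Z)(1)^{\otimes k}$. We will build the required vector from the decomposition $\lambda'=(1^{\lambda_1})+\dots+(1^{\lambda_c})$.

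Write $[y_1,\dots,y_s]$ for the antisymmetrization of $y_1\otimes\dots\otimes y_s$. It is a highest weight vector whenever $y_1,\dots,y_s$ is a basis of a $B$-stable subspace. Put $a=\lambda_1$ and
\[
p_i=z_1\wedge\dots\wedge z_{a-1}\wedge z_{a+i}\in\La^aZ\qquad(0\le i<k).
\]
Each $p_i$ has level $1$ because $a\geq2$, and the span of $p_0,\dots,p_i$ is $B$-stable. Thus
\begin{equation}\label{eq:first}
p_0^{\otimes k}\qquad\text{and}\qquad[p_0,\dots,p_{k-1}]
\end{equation}
are a symmetric and an alternating admissible vector of level $k$ in $(\La^aZ)(1)^{\otimes k}$. If $c=1$, then $k=r+1$ and we are done.

Let $c\geq2$. Put $b=\lambda_2$ and $L_0=S_{(1^a)+(1^b)}Z$. We claim that for each $1\le t\le k$, the space $L_0(1)^{\otimes k}$ contains both a symmetric and an alternating admissible vector of level $k+t$.

Suppose first that $b\geq2$. Regard the monomials of degree $b$ as variables in $\Sym(S^bZ)$. Then
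\[
\det\bigl(z_1^{b-2}z_iz_j\bigr)_{1\le i,j\le t}\cdot(z_1^b)^{k-t}
\]
is a highest weight vector of $S^k(S^bZ)$ whose weight has exactly $t$ nonzero parts. By \eqref{eq:pleth}, there is an admissible vector of level $t$ in $(\La^bZ)^{\otimes k}$. Its products with the two vectors \eqref{eq:first} prove the claim.

Suppose now that $b=1$, and put $s=k-t+1$. The $k$ vectors
\[
p_0z_1,\ \dots,\ p_{t-1}z_1,\qquad p_0z_2,\ \dots,\ p_0z_s
\]
of $L_0(1)$ are nonzero and have distinct weights. They span the $B$-stable subspace $\langle p_0,\dots,p_{t-1}\rangle z_1+p_0\langle z_1,\dots,z_s\rangle$. Their antisymmetrization is therefore admissible, of level $2t+(s-1)=k+t$. For the symmetric vector, note that the factorwise product of $[p_0,\dots,p_{s-1}]$ and $[z_1,\dots,z_s]$ is a highest weight vector of level $s+1$ in $S^s(L_0(1))$. Multiply it by $(p_0z_1)^{t-1}$ in the ring $\Sym(L_0(1))$. The result is a highest weight vector in $S^k(L_0(1))$ of level $s+1+2(t-1)=k+t$. This proves the claim.

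For $3\le j\le c$, the space $(\La^{\lambda_j}Z)^{\otimes k}$ contains admissible vectors of level $k$ and of level $1$. The first is $(z_1\wedge\dots\wedge z_{\lambda_j})^{\otimes k}$. The second is the image of $z_1\wedge\dots\wedge z_{k\lambda_j}$ under comultiplication. Choose the first for $i$ of these indices $j$ and the second for the rest, and multiply all the chosen vectors by a vector from the claim. We obtain admissible vectors in $L(1)^{\otimes k}$ of both symmetry types and of level
\[
k+t+(c-2)+i(k-1),\qquad 1\le t\le k,\quad 0\le i\le c-2.
\]
These numbers include every integer from $k+c-1$ to $ck$, so they include $r+1$.
\end{proof}

The last proposition concerns the explicit equations for forms.

\begin{prop}\label{prop:wedge}
Let $\lambda=(1^d)$. Let $Y_k\subset A_k$ be the span of the coefficients of the forms in Theorem~\ref{thm:main}(4) with $k$ factors. Then $J_k=Y_k+A_1J_{k-1}$.
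\end{prop}

\begin{proof}
If $\omega\in\La^dF$ with $\dim F=r$, then all contractions of $\omega$ lie in the exterior algebra of $F$. Since $\La^{r+1}F=0$, we have $Y_k\subset J_k$.

Put $j_1=d$. The functor $Y_k$ is the sum, over the allowed $j_2,\dots,j_k$, of the images of the maps
\[
\La^{r+1}E\otimes\bigotimes_{i=1}^k\La^{d-j_i}E\longrightarrow\bigotimes_{i=1}^k\bigl(\La^{j_i}E\otimes\La^{d-j_i}E\bigr)\longrightarrow W^{\otimes k}\longrightarrow A_k
\]
given by comultiplication, multiplication and symmetrization. Up to scalars, multiplication and comultiplication of exterior powers are the only nonzero natural maps between the functors involved. Their transposes are therefore nonzero multiples of multiplication and comultiplication of symmetric powers. Here $L=S^dZ$. Let $\pi\colon L^{\otimes k}\to\sP^k_dL$ be the symmetrizer or antisymmetrizer. Applying the transposed map to $z_1^{r+1}\otimes h_1\otimes\dots\otimes h_k$, we see that
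\begin{equation}\label{eq:inY}
\pi\bigl(z_1^{j_1}h_1\otimes\dots\otimes z_1^{j_k}h_k\bigr)\in Y_k^\dagger(Z)\qquad\text{for all }h_i\in S^{d-j_i}Z.
\end{equation}

Work over $\mathbb Q$ with the inner products of Lemma~\ref{lem:complement}, now on tensor powers of $Z$. Tensor products of monomials form an orthogonal basis of $L^{\otimes k}$. We have $(A_1J_{k-1})^\dagger(Z)=\pi(L\otimes(L^{\otimes(k-1)})^{>r})$. As in that lemma, the orthogonal complement of this space in $J_k^\dagger(Z)$ is $G_k^\dagger(Z)$.

Suppose that the proposition fails. Then some nonzero subrepresentation of $G_k^\dagger(Z)$ is orthogonal to $Y_k^\dagger(Z)$. Let $x$ be a highest weight vector in it, of level $r+m$ with $m\geq1$. By Proposition~\ref{prop:hw} and Lemma~\ref{lem:borel}(2), $x$ has a nonzero coefficient on some tensor of monomials
\[
u=z_1^d\otimes u_2\otimes\dots\otimes u_k,
\]
where $u_i$ has level $b_i\geq m$ and $d+b_2+\dots+b_k=r+m$. Proposition~\ref{prop:hw} also shows that $k\geq2$ and $m(k-2)\le r-d$. Hence
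\[
d+(k-1)\le r+1\le d+b_2+\dots+b_k .
\]
We can therefore choose $1\le j_i\le b_i$ with $d+j_2+\dots+j_k=r+1$. By \eqref{eq:inY}, $\pi(u)\in Y_k^\dagger(Z)$. But $\langle x,\pi(u)\rangle=\langle x,u\rangle\neq0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:complement}, $\bigoplus_kG_k$ maps isomorphically onto $J/A_1J$, so it generates $J$ minimally. Part (1) follows from \eqref{eq:mult} and Proposition~\ref{prop:hw} with $\nu=\mu'$.

If $G_k\neq0$, Proposition~\ref{prop:hw} gives some $m\geq1$ with $r+m\le ck$ and $m(k-2)\le r-c$. Hence $(r+1)/c\le k\le r-c+2$. If $\lambda_1\geq2$ and $k$ is in this range, then Proposition~\ref{prop:exist} and part (1) give a summand $S_\mu E$ of $G_k$ with $l(\mu)=r+1$. It is nonzero because $r<n$. This proves (2).

For (3), we have $L=S^dZ$. So $L(m)=0$ for $m>d$, and $L(m)=z_1^m\,S^{d-m}Z$ for $m\le d$. Multiplication by $z_1^m$ commutes with the unipotent radical of $B$ and raises levels by $m$. (This map is familiar from the stability theory of plethysm, see \cite{B}.) It gives an isomorphism
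\[
H_{\mu'}\bigl(\sP^k_d(L(m))\bigr)\cong H_{\beta}\bigl(\sP^k_d(S^{d-m}Z)\bigr),\qquad\beta=\mu'-(mk,0,0,\dots).
\]
Since $\sP^k_d(S^{d-m}Z)$ is a polynomial representation of $GL(Z)$, the right side is zero unless $\beta$ is a partition. In that case put $\alpha=\beta'$. Then $\mu=(\alpha,1^{mk})$ and $l(\alpha)=r+m-mk$. By \eqref{eq:pleth}, the transpose of $\sP^k_m\circ\La^{d-m}$ is $\sP^k_d\circ S^{d-m}$. So the right side has dimension $g(\alpha,m)$ by \eqref{eq:mult}. The terms with $m>n-r$ in (3) vanish, and (3) follows from (1).

Part (4) follows from Proposition~\ref{prop:wedge} by induction on the degree.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minors}]
The minor lies in $J$, so it suffices to show that its degree exceeds that of every minimal generator. For $d=2$ the largest rank is $2\lfloor r/2\rfloor$. The minor then has degree at least $2\lfloor r/2\rfloor+1$, while the generators have degree $\lfloor r/2\rfloor+1$ by Example~\ref{ex:classical}.

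Let $d\geq3$ and $t=\lfloor(r-d+2)/2\rfloor\geq1$. Choose independent linear forms $y_1,\dots,y_{d-2}$, $f_1,\dots,f_{2t}$ in $E^*$. Put $\sigma=\sum_{i=1}^t f_{2i-1}\wedge f_{2i}$ and
\[
\omega=y_1\wedge\dots\wedge y_{d-2}\wedge\sigma\in X_r .
\]
For $1\le b\le d-1$, the contractions of $\omega$ of degree $b$ include the $2t$ forms $y_1\wedge\dots\wedge y_{b-1}\wedge f_i$. They also include $y_1\wedge\dots\wedge y_b$ if $b\le d-2$, and $y_1\wedge\dots\wedge y_{d-3}\wedge\sigma$ if $b=d-1$. These $2t+1$ forms are linearly independent. So every skew-flattening of $\omega$ has rank at least $2t+1\geq r-d+2$. The minor thus has degree at least $r-d+3$, and Theorem~\ref{thm:main}(2) applies.
\end{proof}

\begin{rmk}
The proof of Theorem~\ref{thm:main}(1) does not use that $W$ is irreducible, so it applies to every homogeneous polynomial functor. For example, consider $p$-tuples of $d$-forms which all lie in $\La^dF$ for one subspace $F$ of dimension $r$. The minimal generators of the ideal of this variety are given by the formula in Theorem~\ref{thm:main}(3), with $\La^{d-m}$ replaced by $K^p\otimes\La^{d-m}$. For $d=1$ the formula gives $\La^{r+1}K^p\otimes\La^{r+1}E$, the minors of size $r+1$ of a generic matrix.
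\end{rmk}

\end{document}
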